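\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{notations}{Notations}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rk}{\mathrm{rank}}

\title{The Bogdanov--Wee bound holds for ordered polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonzero polynomial computed by a read-once oblivious branching program with $S$ nodes has a non-root with at most $\log_2 S$ distinct coordinates, and that this is optimal. We deduce the exponential lower bound conjectured by Bogdanov and Wee for all identities of matrix algebras whose monomials have the form $x^{e_0}y_1x^{e_1}\cdots y_mx^{e_m}$. The conjecture for arbitrary identities is not settled here.
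\end{abstract}

The theorem of Amitsur and Levitzki \cite{AL} says that the least degree of a polynomial identity of the $d\times d$ matrices is $2d$. One can ask the same question with degree replaced by computational cost. Bogdanov and Wee \cite{BW} conjectured that an algebraic branching program computing such an identity needs at least $2^d$ nodes.\footnote{Their motivation is identity testing: a small program could then be tested by evaluating it on random matrices of logarithmic size.}

The difficulty is that the bound has to hold for every nonzero element of an ideal. For one explicit homogeneous polynomial, Nisan's rank method \cite{Nisan} gives the exact size of the smallest program, and exponential bounds for explicit polynomials are now known even for noncommutative circuits \cite{Raz}. An arbitrary identity, however, may have very large degree, and its monomials may cancel in many ways. The closest result we know is that of Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR}: an identity of the $d\times d$ matrices has exponentially many monomials. This does not give an exponential bound on size, since a small program can compute exponentially many monomials. The explicit test matrices recently constructed for branching programs \cite{Lu} have polynomial size, not logarithmic size.

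We prove the conjectured bound for \emph{ordered} identities, that is, linear combinations of monomials
$$x^{e_0}\,y_1\,x^{e_1}\,y_2\cdots y_m\,x^{e_m},$$
with no restriction on $m$ or on the exponents. This is the shape of the identity expressing that every matrix is algebraic, and of the summands of Formanek's central polynomial \cite{Formanek}. It is a special case, and we fall short of the full conjecture. Remark~\ref{rem:limits} says where the method stops.

As in \cite{Formanek}, an ordered identity corresponds to a commutative polynomial that vanishes whenever its arguments take at most $d$ distinct values. The ideal of these polynomials is familiar from graph colouring \cite{Lovasz}. Lower bounds for all nonzero elements of an ideal were obtained by Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW} for the multiples of certain polynomials, including products of linear forms indexed by all pairs of variables, and by Andrews and Forbes \cite{AF} for ideals of minors. In our situation there need not be any set of three variables that is forced to take distinct values, so we cannot start from a fixed Vandermonde factor. We use instead the symmetry between the values.

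The results can be read as
\begin{itemize}
\item an optimal bound on the number of distinct values needed to find a non-root of a read-once oblivious branching program (Theorem~\ref{thm:values});
\item a lower bound $2^{\chi(G)}$, in every order of the variables, for all nonzero multiples of the polynomial of a graph $G$ (Corollary~\ref{cor:graph});
\item a lower bound $2^{d+1}-1$ for ordered identities, optimal up to a factor $O(d)$, which remains exponential when polynomially many orders of the $y_j$ are allowed (Theorem~\ref{thm:main});
\item a proof that the Capelli polynomial has the smallest program among all identities of its shape (Theorem~\ref{thm:capelli}).
\end{itemize}

Section~\ref{sec:syntax} introduces the programs and the polynomials. Section~\ref{sec:ladders} replaces a polynomial by a symmetric set of colourings, and its ranks by combinatorial quantities. Section~\ref{sec:step} shows that each additional colour doubles the sum of these quantities, and derives the theorems. The appendices contain the bound on width and the matching constructions.

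\begin{notations}
Throughout, $K$ is an infinite field, of any characteristic.\footnote{Over a finite field the results apply to the polynomials that are identities over its algebraic closure.} We write $[n]=\{1,\ldots,n\}$ and, for integers $a\le b$, $(a,b]=\{a+1,\ldots,b\}$. The matrix units are denoted by $E_{pq}$. The coefficient of a word $w$ in a noncommutative polynomial $f$ is $f[w]$. An \emph{identity of $M_d$} is a nonzero noncommutative polynomial that vanishes on all tuples of $d\times d$ matrices over $K$. By taking direct sums, it is then an identity of $M_{d'}$ for every $1\le d'\le d$.
\end{notations}

\section{Syntax}\label{sec:syntax}

We use two kinds of programs, one noncommutative and one commutative.

\begin{definition}
A \emph{branching program} is a finite acyclic directed graph with a distinguished source and sink, whose edges are labelled by polynomials of degree at most $1$ in noncommuting variables. It computes the sum, over the paths from the source to the sink, of the products of the labels taken in order. Its \emph{size} is its number of nodes.
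\end{definition}

The following standard fact is the easy half of Nisan's characterization \cite{Nisan}.

\begin{fact}\label{fact:hankel}
If $f$ has a branching program of size $S$, then the matrix $H(f)=(f[uv])_{u,v}$, indexed by all words $u$ and $v$, has rank at most $S$.
\end{fact}

\begin{proof}
Write the $S\times S$ matrix of labels as $A_0+\sum_z A_z z$, where $z$ ranges over the variables. The matrix $A_0$ is nilpotent; set $B=(I-A_0)^{-1}$. Then $f[z_1\cdots z_k]$ is the (source, sink) entry of $BA_{z_1}B\cdots A_{z_k}B$. So $f[uv]$ is the product of a row of length $S$ that depends only on $u$ and a column that depends only on $v$.
\end{proof}

\begin{definition}\label{def:ranks}
Let $P$ be a nonzero commutative polynomial in $L$ blocks $t_1,\ldots,t_L$ of $n$ variables each. For $0\le j\le L$, let $r_j(P)$ be the least $r$ such that
$$P=\sum_{i=1}^r G_i(t_1,\ldots,t_j)\,G'_i(t_{j+1},\ldots,t_L)$$
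for some polynomials $G_i$ and $G'_i$. We set $\rho(P)=\sum_{j=0}^L r_j(P)$.

We denote by $\nu(P)$ the least cardinality of a set $\{\alpha_1,\ldots,\alpha_L\}\subseteq K^n$ such that $P(\alpha_1,\ldots,\alpha_L)\neq0$.
\end{definition}

Thus $r_j(P)$ is the rank of the matrix of coefficients of $P$ whose rows are indexed by the monomials in the first $j$ blocks and whose columns are indexed by the monomials in the other blocks. In particular $r_0(P)=r_L(P)=1$.

A \emph{read-once oblivious branching program} has layers $0,\ldots,L$, the first and the last consisting of the source and of the sink. Its edges go from a layer $j-1$ to the layer $j$ and are labelled by arbitrary polynomials in $t_j$. If it computes $P$, then its layer $j$ has at least $r_j(P)$ nodes. So its size is at least $\rho(P)$, and its width is at least $\max_j r_j(P)$.

\begin{fact}\label{fact:restriction}
If $P'\neq0$ is obtained from $P$ by substituting constants for some of the blocks, then $\rho(P')\le\rho(P)$.
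\end{fact}

\begin{proof}
For each cut of the remaining blocks, choose a cut of the original blocks that induces it, and substitute in the corresponding decomposition of $P$. Different cuts of $P'$ are given different cuts of $P$.
\end{proof}

\begin{example}\label{ex:vandermonde}
Let $V_N=\det(t_j^{\,i-1})_{i,j\in[N]}$, with blocks of one variable. Then $\nu(V_N)=N$. Expanding the determinant column by column gives a read-once oblivious program whose nodes are the subsets of $[N]$. Its size is $2^N$.
\end{example}

We shall treat a class of noncommutative polynomials that is larger than the one announced above.

\begin{definition}\label{def:marked}
Let $X$ be a finite set of variables and let $y_1,\ldots,y_m$, with $m\geq1$, be further variables, the \emph{markers}. A nonzero polynomial $f$ is \emph{marked} if each of its monomials contains each marker exactly once. Such a monomial can be written uniquely as
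$$u_0\,y_{\sigma(1)}\,u_1\cdots y_{\sigma(m)}\,u_m\qquad(u_0,\ldots,u_m\in X^*).$$
The permutation $\sigma$ is its \emph{order} and the words $u_j$ are its \emph{gaps}. We denote by $\Pi(f)$ the set of orders of the monomials of $f$. We denote by $T(f)$ the least $T\ge1$ such that no linear combination of gaps of monomials of $f$ is an identity of $M_T$.

The polynomial $f$ is \emph{ordered} if $|X|=1$ and $|\Pi(f)|=1$.
\end{definition}

If $|X|=1$, then $T(f)=1$, because $K$ is infinite. If all the gaps have length at most $D$, then $T(f)\le\lfloor D/2\rfloor+1$, by \cite{AL}.

\begin{example}\label{ex:algebraic}
The ordered polynomial
$$A_d=\sum_{\pi}\sgn(\pi)\,x^{\pi(0)}y_1x^{\pi(1)}\cdots y_dx^{\pi(d)},$$
where $\pi$ ranges over the permutations of $\{0,\ldots,d\}$, is an identity of $M_d$. Indeed it is an alternating multilinear function of $1,x,\ldots,x^d$, and these matrices are linearly dependent.
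\end{example}

\section{Colourings and their ladders}\label{sec:ladders}

We now forget the coefficients and remember only which patterns of equalities between the arguments allow a polynomial to be nonzero. Positions will be deleted during the induction, so we allow arbitrary finite sets of positions.

\begin{definition}
Let $Q\subseteq\mathbb{Z}$ and $C$ be finite sets. A \emph{colouring} is a function $w:Q\to C$. Let $\cL$ be a set of colourings.
\begin{itemize}
\item $\cL$ is \emph{symmetric} if $\pi\circ w\in\cL$ for every $w\in\cL$ and every permutation $\pi$ of $C$.
\item $\cL$ \emph{fills} the interval $(a,b]$ if every $w\in\cL$ takes every colour of $C$ on $Q\cap(a,b]$.
\end{itemize}
\end{definition}

\begin{definition}
Let $j\in\mathbb{Z}$. A \emph{prefix} (resp.\ a \emph{suffix}) \emph{at $j$} is a colouring of the positions of $Q$ that are $\le j$ (resp.\ $>j$). We write $uv$ for the union of a prefix $u$ and a suffix $v$. A \emph{ladder of $\cL$ at $j$} is a sequence $(u_1,v_1),\ldots,(u_r,v_r)$ of prefixes and suffixes at $j$ such that
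\begin{itemize}
\item $u_iv_i\in\cL$ for every $i$;
\item and $u_iv_k\notin\cL$ whenever $i<k$.
\end{itemize}
We denote by $\lambda_j(\cL)$ the greatest length of a ladder of $\cL$ at $j$.
\end{definition}

Ladders are a triangular form of the fooling sets used in automata theory \cite{Birget}. If $\cL$ is nonempty, then $\lambda_j(\cL)\ge1$ for every $j$.

\begin{lem}\label{lem:colourings}
Let $P$ be as in Definition~\ref{def:ranks} and let $N=\nu(P)$. There is a nonempty symmetric set $\cL$ of colourings $[L]\to[N]$ that fills $(0,L]$ and satisfies $\lambda_j(\cL)\le r_j(P)$ for $0\le j\le L$.
\end{lem}

\begin{proof}
Take $N$ disjoint blocks $\xi_1,\ldots,\xi_N$ of $n$ new indeterminates. For a colouring $w$, set $P_w=P(\xi_{w(1)},\ldots,\xi_{w(L)})$, and let $\cL=\{w\,;\,P_w\neq0\}$.

Permuting the blocks $\xi_c$ is an automorphism of the polynomial ring, so $\cL$ is symmetric. A non-root of $P$ with $N$ distinct values is a specialization of some $P_w$, so $\cL$ is nonempty. If some $w\in\cL$ missed a colour, we could specialize the $\xi_c$ to a non-root of $P_w$, since $K$ is infinite. This would give a non-root of $P$ with fewer than $N$ distinct values. So $\cL$ fills $(0,L]$.

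Finally, for a ladder of length $r$ at $j$, the matrix $(P_{u_iv_k})_{i,k\in[r]}$ is triangular with nonzero diagonal. It thus has rank $r$ over the field of rational functions in the $\xi_c$. A decomposition of $P$ as in Definition~\ref{def:ranks} shows that this rank is at most $r_j(P)$.
\end{proof}

\begin{example}
Let $P=\prod_{i\in\mathbb{Z}/5}(t_i-t_{i+1})$. Then $\nu(P)=3$, and $\cL$ is the set of proper $3$-colourings of the pentagon. Every colour occurs in each of these colourings. Nevertheless, for any three positions, some colouring in $\cL$ gives two of them the same colour.
\end{example}

The induction removes one colour by prescribing where it occurs.

\begin{definition}
Let $c\in C$ and $Z\subseteq Q$. For a colouring $w$ of $Q\setminus Z$ with values in $C\setminus\{c\}$, let $w^Z$ be its extension that takes the value $c$ on $Z$. We use the same notation for prefixes and suffixes, and we set $\cL_Z=\{w\,;\,w^Z\in\cL\}$.
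\end{definition}

\begin{fact}\label{fact:fix}
If $\cL$ is symmetric, then so is $\cL_Z$. If $\cL$ fills $(a,b]$, then so does $\cL_Z$. If $(u_i,v_i)_i$ is a ladder of $\cL_Z$ at $j$, then $(u_i^Z,v_i^Z)_i$ is a ladder of $\cL$ at $j$.
\end{fact}

\begin{proof}
For the first claim, use the permutations of $C$ that fix $c$. The second holds because a colour other than $c$ can occur in $w^Z$ only outside $Z$. The third holds because $u^Zv^Z=(uv)^Z$.
\end{proof}

The challenge is to find two sets $Z$ whose ladders can be put end to end.

\section{From $N-1$ colours to $N$ colours}\label{sec:step}

\subsection{The two ends of a shortest interval}

In a shortest filled interval, a given colour can be pushed to the left end, and it can also be pushed to the right end. This is the place where symmetry is needed.

\begin{lem}\label{lem:ends}
Let $|C|\ge2$ and $c\in C$. Let $\cL$ be nonempty and symmetric. Assume that $\cL$ fills $(a,b]$ and fills neither $(a+1,b]$ nor $(a,b-1]$. Then $b-a\ge2$, and there are $Z,Z'\subseteq Q$ such that
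\begin{itemize}
\item $Z\cap(a,b]=\{a+1\}$, and $\cL_Z$ is nonempty and fills $(a+1,b]$;
\item $Z'\cap(a,b]=\{b\}$, and $\cL_{Z'}$ is nonempty and fills $(a,b-1]$;
\item $\lambda_j(\cL)\ge\lambda_j(\cL_Z)+\lambda_j(\cL_{Z'})$ for $a<j<b$.
\end{itemize}
\end{lem}

\begin{proof}
Two colours occur in $(a,b]$, so $b-a\ge2$. Some $w\in\cL$ misses a colour on $(a+1,b]$. By symmetry we may assume that this colour is $c$. Since $c$ occurs in $(a,b]$, we have $a+1\in Q$ and $w(a+1)=c$. Set $Z=w^{-1}(c)$. Then $Z\cap(a,b]=\{a+1\}$, and the restriction of $w$ to $Q\setminus Z$ belongs to $\cL_Z$. By Fact~\ref{fact:fix}, $\cL_Z$ fills $(a,b]$. As $a+1$ is not one of its positions, it fills $(a+1,b]$. The set $Z'$ is obtained in the same way from the other end, with the same colour $c$.

Let $a<j<b$. Take ladders at $j$ of maximal length for $\cL_{Z'}$ and for $\cL_Z$. Extend them to ladders of $\cL$ by Fact~\ref{fact:fix}, and list the pairs of the first before those of the second. We have to check that $u^{Z'}v^Z\notin\cL$, where $u$ is a prefix of the first ladder and $v$ is a suffix of the second. The prefix $u^{Z'}$ does not take the colour $c$ on $(a,j]$, because $j<b$. The suffix $v^Z$ does not take it on $(j,b]$, because $j\geq a+1$. So $u^{Z'}v^Z$ misses $c$ on $(a,b]$, and it is not in $\cL$.
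\end{proof}

The long ladders of $\cL_Z$ and of $\cL_{Z'}$ may be at different cuts. For this reason the induction is carried out on the sum over all cuts.

\begin{prop}\label{prop:doubling}
Let $|C|=N\ge1$. If $\cL$ is nonempty, symmetric and fills $(a,b]$, then $\sum_{j=a}^b\lambda_j(\cL)\ge2^N$.
\end{prop}

\begin{proof}
By induction on $N$. If $N=1$, then $b>a$, and each of the at least two terms is at least $1$.

Let $N\ge2$. Replacing $(a,b]$ by a shortest filled subinterval can only decrease the sum, so we may apply Lemma~\ref{lem:ends}. The sets $\cL_Z$ and $\cL_{Z'}$ are symmetric and have $N-1$ colours. By Fact~\ref{fact:fix}, we have $\lambda_b(\cL)\ge\lambda_b(\cL_Z)$ and $\lambda_a(\cL)\ge\lambda_a(\cL_{Z'})$. Adding the inequalities of the lemma for $a<j<b$, and then using the induction hypothesis, we get
$$\sum_{j=a}^b\lambda_j(\cL)\;\ge\;\sum_{j=a+1}^{b}\lambda_j(\cL_Z)+\sum_{j=a}^{b-1}\lambda_j(\cL_{Z'})\;\ge\;2^{N-1}+2^{N-1}.\qedhere$$
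\end{proof}

\begin{example}
Symmetry cannot be dropped. The set consisting of the identity colouring $[N]\to[N]$ fills $(0,N]$, but all its ladders have length at most $1$.
\end{example}

Removing two colours at a time, one can keep the ladders at a common cut. The following variant is proved in Appendix~\ref{app:width}.

\begin{prop}\label{prop:width}
Let $|C|=N\ge0$. If $\cL$ is nonempty, symmetric and fills $(a,b]$, then $\lambda_j(\cL)\ge2^{\lfloor N/2\rfloor}$ for some $j$ with $a\le j\le b$.
\end{prop}

\subsection{Non-roots with few values}

\begin{theorem}\label{thm:values}
For every nonzero $P$ we have
$$\rho(P)\ge2^{\nu(P)}\qquad\text{and}\qquad\max_j r_j(P)\ge2^{\lfloor\nu(P)/2\rfloor}.$$
Hence, if $P$ has a read-once oblivious branching program of size $S$ and width $W$, then it has a non-root whose blocks take at most $\min\{\log_2S,\;2\log_2W+1\}$ distinct values.
\end{theorem}

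\begin{proof}
If $L=0$, then $\nu(P)=0$ and $\rho(P)=1$. Otherwise, apply Propositions~\ref{prop:doubling} and~\ref{prop:width} to the set given by Lemma~\ref{lem:colourings}.
\end{proof}

By Example~\ref{ex:vandermonde}, the bound $\log_2S$ is attained whenever $S\geq2$ is a power of $2$. The bound in terms of $W$ depends neither on the number of variables nor on the degree.

For a graph $G$ with vertices in $[L]$, let $P_G=\prod(t_i-t_k)$, where the product is over the edges $\{i,k\}$ with $i<k$. Let $\chi(G)$ be its chromatic number.

\begin{cor}\label{cor:graph}
Let $P\neq0$ belong to the ideal generated by the polynomials $P_G$ with $\chi(G)\ge N$. In every order of the variables, a read-once oblivious branching program for $P$ has size at least $2^N$ and width at least $2^{\lfloor N/2\rfloor}$.
\end{cor}

\begin{proof}
At a non-root of $P$, one of the generators $P_G$ is nonzero, so the coordinates colour $G$ properly. Thus $\nu(P)\ge N$, in every order of the variables.
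\end{proof}

\subsection{Identities}

We first turn the part of a marked polynomial that has a given order into a commutative polynomial. Its blocks $t_0,\ldots,t_m$ are indexed from $0$, and each of them is a generic $X$-tuple of $T\times T$ matrices.

\begin{lem}\label{lem:commutative}
Let $f$ be marked, with a branching program of size $S$. Let $T=T(f)$ and $\sigma\in\Pi(f)$. There are indices $p_0,q_0,\ldots,p_m,q_m\in[T]$ such that the polynomial
$$P=\sum_{u_0,\ldots,u_m\in X^*}f[u_0y_{\sigma(1)}u_1\cdots y_{\sigma(m)}u_m]\;\prod_{j=0}^m u_j(t_j)_{p_jq_j}$$
is nonzero. It satisfies $\rho(P)\le S+1$.
\end{lem}

\begin{proof}
Let $U$ be the linear span of the gaps of $f$. By the definition of $T$, evaluation at generic $T\times T$ matrices is injective on $U$. Its $(m+1)$-fold tensor power over $K$ is therefore injective. The monomials of $f$ of order $\sigma$ form a nonzero element of $U^{\otimes(m+1)}$, and the entries of its image are the polynomials $P$ for the various choices of indices. So one of them is nonzero.

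For $0\le j\le m$, let $R_j$ be the set of words $u_0y_{\sigma(1)}\cdots u_{j-1}y_{\sigma(j)}$, with $R_0$ consisting of the empty word. Let $R'_j$ be the set of words $u_jy_{\sigma(j+1)}\cdots y_{\sigma(m)}u_m$. Let $H_j$ be the submatrix of $H(f)$ with rows $R_j$ and columns $R'_j$. If $j\neq k$, a word of $R_jR'_k$ does not contain exactly $m$ markers, so its coefficient in $f$ is zero. The $H_j$ are thus the blocks of a block diagonal submatrix of $H(f)$, and $\sum_{j=0}^m\rk\,H_j\le S$ by Fact~\ref{fact:hankel}.

A factorization of $H_j$ gives a decomposition of $P$ that separates $t_0,\ldots,t_{j-1}$ from the other blocks. So $r_j(P)\le\rk\,H_j$ for $0\le j\le m$. The last cut contributes $r_{m+1}(P)=1$.
\end{proof}

To discard the other orders we use a halving argument, in the manner of the isolating sets of \cite{AJMR}. Extend each permutation $\sigma$ of $[m]$ by $\sigma(0)=0$ and $\sigma(m+1)=m+1$. For $0\le j\le m$, we call $(\sigma(j),\sigma(j+1))$ the \emph{$j$-th adjacency} of $\sigma$.

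\begin{fact}\label{fact:isolation}
Let $\Pi$ be a nonempty set of permutations of $[m]$. There are $\sigma\in\Pi$ and $J\subseteq\{0,\ldots,m\}$ such that $2^{|J|}\le|\Pi|$ and such that $\sigma$ is the only element of $\Pi$ whose adjacencies include the $j$-th adjacency of $\sigma$ for every $j\in J$.
\end{fact}

\begin{proof}
A permutation is determined by its set of adjacencies. So, as long as at least two permutations remain, some $i\in\{0,\ldots,m\}$ has at least two different successors among them. Keep only those in which $i$ has its least frequent successor among the ones that occur. This leaves at least one and at most half of them. The process stops after at most $\log_2|\Pi|$ steps. Let $\sigma$ be the survivor, and let $J$ consist of the places in $\sigma$ of the chosen adjacencies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a marked identity of $M_d$ with a branching program of size $S$. Then
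$$|\Pi(f)|\cdot(S+1)\;\ge\;2^{\lfloor d/T(f)\rfloor+1}.$$
In particular, a branching program for an ordered identity of $M_d$ has at least $2^{d+1}-1$ nodes.
\end{theorem}

\begin{proof}
Set $T=T(f)$. Choose $\sigma$ and $J$ by Fact~\ref{fact:isolation} applied to $\Pi(f)$, and then $P$ by Lemma~\ref{lem:commutative}. Substitute constants for the blocks $t_j$ with $j\in J$, in such a way that the resulting polynomial $P'$ is nonzero. By Theorem~\ref{thm:values} and Fact~\ref{fact:restriction}, we have $2^{\nu(P')}\le S+1$.

Set $n=|J|+\nu(P')$. We obtain $X$-tuples $\alpha_1,\ldots,\alpha_n$ of $T\times T$ matrices, not necessarily distinct, and colours $c_0,\ldots,c_m\in[n]$ such that
\begin{itemize}
\item $P(\alpha_{c_0},\ldots,\alpha_{c_m})\neq0$;
\item and, for each $j\in J$, the colour $c_j$ occurs only once in the list $c_0,\ldots,c_m$.
\end{itemize}
We evaluate $f$ in $M_n(K)\otimes M_T(K)$. The variables of $X$ are sent to the block diagonal tuple $\alpha_1\oplus\cdots\oplus\alpha_n$, and we set
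$$y_{\sigma(j)}=E_{c_{j-1}c_j}\otimes E_{q_{j-1}p_j}\qquad(1\le j\le m).$$
Consider the entry of the result in row $(c_0,p_0)$ and column $(c_m,q_m)$. The monomials of order $\sigma$ contribute exactly $P(\alpha_{c_0},\ldots,\alpha_{c_m})$ to it.

Regard $y_{\sigma(j)}$ as an edge from $c_{j-1}$ to $c_j$. The gaps are block diagonal. So a monomial of order $\tau$ can contribute only if $y_{\tau(1)},\ldots,y_{\tau(m)}$ is a walk from $c_0$ to $c_m$. Assume that it is, and let $j\in J$.
\begin{itemize}
\item If $j=0$, the only edge leaving $c_0$ is $y_{\sigma(1)}$, so the walk begins with it.
\item If $j=m$, the only edge entering $c_m$ is $y_{\sigma(m)}$, so the walk ends with it.
\item Otherwise $c_j\neq c_m$, so the walk continues after $y_{\sigma(j)}$. The only edge leaving $c_j$ is $y_{\sigma(j+1)}$, so this edge comes next.
\end{itemize}
In each case $\tau$ has the $j$-th adjacency of $\sigma$. By the choice of $J$, we get $\tau=\sigma$.

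The entry is therefore nonzero, and $f$ is not an identity of $M_{nT}$. It follows that $nT>d$, and
$$2^{\lfloor d/T\rfloor+1}\le2^n=2^{|J|}\cdot2^{\nu(P')}\le|\Pi(f)|\cdot(S+1).\qedhere$$
\end{proof}

When every gap is a single letter, each entry of a matrix can serve as a colour, and we obtain the exact minimum. We say that a polynomial has \emph{Capelli shape} if, for some $L\ge2$, it is a linear combination of monomials $x_1y_1x_2\cdots y_{L-1}x_L$, where $x_1,\ldots,x_L\in X$ are not necessarily distinct.

\begin{theorem}\label{thm:capelli}
The least size of a branching program computing an identity of $M_d$ of Capelli shape is $2^{d^2+2}-2$. It is attained by the Capelli polynomial with $d^2+1$ alternating variables.
\end{theorem}

\begin{proof}
Let $f$ be such an identity, with a program of size $S$. For blocks $t_j=(t_{j,x})_{x\in X}$, set
$$P=\sum_{x_1,\ldots,x_L\in X}f[x_1y_1\cdots y_{L-1}x_L]\;t_{1,x_1}\cdots t_{L,x_L}.$$
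Suppose that $P(\alpha_1,\ldots,\alpha_L)\neq0$ and that the vectors $\alpha_j\in K^X$ take at most $d^2$ distinct values. Choose cells $(p_j,q_j)\in[d]^2$ so that two of them coincide exactly when the corresponding vectors do. Send each $x\in X$ to a matrix whose entry $(p_j,q_j)$ is $\alpha_{j,x}$ for every $j$, and send $y_j$ to $E_{q_jp_{j+1}}$. The entry $(p_1,q_L)$ of the value of $f$ is then $P(\alpha_1,\ldots,\alpha_L)$, which is a contradiction. So $\nu(P)\ge d^2+1$.

Since $f$ is homogeneous, the rank of $H(f)$ is the sum of the ranks of the blocks obtained by fixing the length of the row word. The lengths $0$ and $2L-1$ contribute $1$ each. For $1\le j<L$, the lengths $2j-1$ and $2j$ contribute $r_j(P)$ each. By Fact~\ref{fact:hankel} and Theorem~\ref{thm:values},
$$S\ge2\rho(P)-2\ge2^{d^2+2}-2.$$
A program of this size is given in Appendix~\ref{app:upper}.
\end{proof}

\begin{rem}
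The bound for ordered identities is optimal up to a factor $O(d)$: the polynomial $A_d$ of Example~\ref{ex:algebraic} has a program with at most $(d+1)2^{d+1}$ nodes (Appendix~\ref{app:upper}).
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} also applies to central polynomials. Let $f$ be marked, with $|X|=1$ and a program of size $S$, and assume that all its values on $M_d$ are scalar. Then $fy_{m+1}-y_{m+1}f$ is a marked identity with at most $2|\Pi(f)|$ orders, and it has a program of size $2S+2$. Hence $|\Pi(f)|(2S+3)\ge2^d$. So central polynomials of Formanek's shape, which has $d$ orders, all need exponential size.
\end{rem}

\begin{rem}\label{rem:limits}
Two hypotheses keep Theorem~\ref{thm:main} from covering arbitrary identities. First, each marker occurs once in a monomial, which lets us choose the colour of each gap freely. If markers are repeated, a matrix substitution adds up the contributions of many colourings, and these may cancel. Second, we pay for the number of orders. For the standard identity, whose variables are all markers, $|\Pi(f)|=(2d)!$ and the theorem says nothing. We do not know how to remove either hypothesis by this method.
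\end{rem}

\appendix

\section{Proof of Proposition~\ref{prop:width}}\label{app:width}

\begin{proof}
By induction on $N$. For $N\le1$ it is enough that $\cL$ is nonempty.

Let $N\ge2$. We may assume that $(a,b]$ is a shortest filled subinterval. Fix $c\in C$, and let $\cL^c$ be the set of the $w\in\cL$ in which the only occurrence of $c$ in $(a,b]$ is at $a+1$. By Lemma~\ref{lem:ends}, $\cL^c$ is nonempty. For $w\in\cL^c$, let $e(w)\le b$ be the least $e$ such that $w$ takes all the colours on $(a,e]$. Choose $w\in\cL^c$ for which $e=e(w)$ is maximal. Then $e\ge a+2$, and the colour $c'=w(e)$ does not occur in $(a,e-1]$. In particular $c'\neq c$.

Set $Z=w^{-1}(c)$ and $Z'=w^{-1}(c')$. We have
\begin{equation}\label{eq:sides}
Z\cap(a+1,b]=\emptyset\qquad\text{and}\qquad Z'\cap(a,e-1]=\emptyset.
\end{equation}
Let $v$ be a colouring of $Q\setminus(Z\cup Z')$ with values in $C\setminus\{c,c'\}$. Let $v^+$ be its extension by $c$ on $Z$ and $c'$ on $Z'$, and let $v^-$ be its extension by $c'$ on $Z$ and $c$ on $Z'$. We use the same notation for prefixes and suffixes. By symmetry, $v^+\in\cL$ if and only if $v^-\in\cL$. Let $\mathcal{M}$ be the set of the $v$ for which this holds.

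The set $\mathcal{M}$ is symmetric, and it contains the restriction of $w$. It fills $(a+1,e-1]$. Indeed, if $v\in\mathcal{M}$, then $v^+\in\cL^c$, so $e(v^+)\le e$ by the choice of $w$. Thus $v^+$ takes all the colours on $(a,e]$, and its colours at $a+1$ and $e$ are $c$ and $c'$.

By the induction hypothesis, $\mathcal{M}$ has a ladder $(u_i,v_i)_{i\in[r]}$ at some $j$ with $a+1\le j\le e-1$, where $r=2^{\lfloor N/2\rfloor-1}$. Consider the sequence
$$(u_1^-,v_1^-),\ldots,(u_r^-,v_r^-),\;(u_1^+,v_1^+),\ldots,(u_r^+,v_r^+).$$
Each half is a ladder of $\cL$ at $j$. The prefix $u_i^-$ takes the colour $c$ only on $Z'$, and the suffix $v_k^+$ takes it only on $Z$. By \eqref{eq:sides}, the colouring $u_i^-v_k^+$ misses $c$ on $(a,b]$, so it is not in $\cL$. The whole sequence is therefore a ladder, of length $2^{\lfloor N/2\rfloor}$.
\end{proof}

\section{The matching programs}\label{app:upper}

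For a finite set $F$ of integers and $i\notin F$, set $\varepsilon(F,i)=(-1)^{|\{k\in F\,;\,k>i\}|}$. When the values of a permutation are added to $F$ one at a time, the product of these signs is the sign of the permutation.

\paragraph{The Capelli polynomial.} Let $N=d^2+1$. The polynomial
$$\sum_{\pi}\sgn(\pi)\,x_{\pi(1)}y_1x_{\pi(2)}\cdots y_{N-1}x_{\pi(N)},$$
where $\pi$ ranges over the permutations of $[N]$, is alternating in $N>\dim M_d(K)$ variables. So it is an identity of $M_d$.

Take a source $\emptyset^+$, a sink $[N]^-$, and two nodes $F^-$ and $F^+$ for each nonempty proper subset $F$ of $[N]$. For $i\notin F$, put an edge from $F^+$ to $(F\cup\{i\})^-$ labelled $\varepsilon(F,i)\,x_i$. Put an edge from $F^-$ to $F^+$ labelled $y_{|F|}$. This program computes the polynomial, and it has $2(2^N-2)+2=2^{d^2+2}-2$ nodes.

\paragraph{The polynomial $A_d$.} Take a sink and the nodes $(F,e)$, where $F$ is a proper subset of $\{0,\ldots,d\}$ and $0\le e\le d$. The source is $(\emptyset,0)$. For $e<d$, put an edge from $(F,e)$ to $(F,e+1)$ labelled $x$. For $e\notin F$, put
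\begin{itemize}
\item an edge from $(F,e)$ to $(F\cup\{e\},0)$ labelled $\varepsilon(F,e)\,y_{|F|+1}$, if $|F|<d$;
\item an edge from $(F,e)$ to the sink labelled $\varepsilon(F,e)$, if $|F|=d$.
\end{itemize}
The paths from the source to the sink correspond to the permutations of $\{0,\ldots,d\}$, so this program computes $A_d$. It has $(d+1)(2^{d+1}-1)+1\le(d+1)2^{d+1}$ nodes.

\end{document}
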